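\documentclass[abstract=true, DIV=14]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algpseudocode}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Compact representations of pattern-avoiding permutations from evenly spaced grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kozma and Opler (ESA 2026) showed that a size-$n$ permutation $\tau$ avoiding a fixed, unknown pattern $\pi$ can be stored in $\fO(n\lg s_\pi)$ bits so that $\tau(i)$ and $\tau^{-1}(i)$ are available in $\fO(1)$ time. Here $s_\pi$ is the \emph{Stanley-Wilf limit} of $\pi$. Their proof rests on a balanced decomposition tailored to the input. We give a short proof that needs no such decomposition. It cuts the permutation along two evenly spaced grids and uses only arrays and one lookup table. The space bound is $2n\lg s_\pi+o(n)$ bits, as in the original, and the construction time drops from $\fO(n\lg s_\pi)$ to $\fO(n)$, independently of~$\pi$.
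\end{abstract}

\section{Introduction}\label{sec:intro}

A permutation $\tau$ \emph{contains} a pattern $\pi$ if the entries of some subsequence of $\tau$ are in the same relative order as those of $\pi$; if there is no such subsequence, $\tau$ \emph{avoids} $\pi$. Avoiding even one pattern is a strong restriction. By the theorem of Marcus and Tardos~\cite{MT}, at most $s_\pi^n$ permutations of size $n$ avoid $\pi$, where $s_\pi$ is a constant called the \emph{Stanley-Wilf limit} of $\pi$. About $n\lg s_\pi$ bits therefore identify such a permutation, whereas a general one needs about $n\lg n$.\footnote{Throughout, $\lg$ is the binary logarithm and $[m]=\{0,\dots,m-1\}$. Positions, values and ranks start at $0$.}

A short encoding becomes a data structure when it can answer, without being unpacked, the queries $\tau(i)$ (the value at position $i$) and $\tau^{-1}(i)$ (the position of value $i$). For general permutations, Munro, Raman, Raman, and Rao~\cite{MRRR} gave a tradeoff between space and query time, and Golynski~\cite{Gol} proved an essentially matching lower bound. Smaller structures were found for special families, such as permutations with few runs~\cite{BN} and separable permutations~\cite{CJKS}. Kozma and Opler~\cite{KO} then handled every avoided pattern, with $\fO(n\lg s_\pi)$ bits, $\fO(1)$ query time and $\fO(n\lg s_\pi)$ construction time.

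Their proof first computes nested partitions of the rows and columns of the permutation matrix, in which every strip is narrow and meets few non-empty cells. These partitions come from a greedy merging process, which has to estimate a parameter of the unknown pattern and takes considerable care to run in linear time. The strips have irregular widths and are navigated with succinct trees, bitvectors and recursive row and column structures. This leads to the following question.

\begin{center}
\emph{Is it enough to cut the permutation into strips of equal width?}
\end{center}

We show that it is, and obtain a much shorter proof of their main result~\cite[Theorem~1.1]{KO}. In the statement, $c_\pi$ is the constant of the Marcus-Tardos theorem (see \S\,\ref{sec:prelim}).

\begin{theorem}\label{thm:main}
Let $\tau$ be a permutation of size $n$ that avoids a pattern $\pi$. There is a data structure of
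\[
2n\lg s_\pi+\fO\!\left(c_\pi\cdot\frac{n\lg\lg n}{\sqrt{\lg n}}\right)
\]
bits that answers $\tau(i)$ and $\tau^{-1}(i)$ queries in $\fO(1)$ worst-case time. It can be built deterministically in $\fO(n)$ time, without knowledge of $\pi$. All hidden constants are absolute.
\end{theorem}

For fixed $\pi$, which is the setting of~\cite{KO}, the space is $2n\lg s_\pi+o(n)\subseteq\fO(n\lg s_\pi)$ bits. Thus we also match the leading constant obtained there.\footnote{If $|\pi|\ge 3$, then $s_\pi\ge4$, since the avoiders of a pattern of size three are counted by the Catalan numbers. The case $|\pi|=2$, where $\lg s_\pi=0$, is degenerate: $\tau$ is monotone, and is described by $n$ and one further bit.} The model is the same as well: a Word RAM with words of $\Theta(\lg n)$ bits and the usual arithmetic and bitwise operations. The input is the array of values of $\tau$. If it is instead a sequence of keys that can only be compared, we first sort it with the algorithm of Opler~\cite{Opl}, and the construction takes $\fO(n\lg s_\pi)$ time. Apart from this remark, the only results we use without proof are the two counting bounds of Theorem~\ref{thm:counting}.

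\paragraph{Related work and origin of the ideas.}
The overall plan is that of Kozma and Opler~\cite{KO}. From them we take the use of one coarse and one fine scale, the sharing of equal strip patterns through a table, and the idea of recovering a point from its two strips and its rank within their common cell. What is new is that this plan works without any balancing, together with the flat layout that results.

Applying an extremal bound to the non-empty blocks of an evenly spaced grid is an old idea, found in the arguments of Klazar~\cite{Kla} and of Marcus and Tardos~\cite{MT}. Pilipczuk, Soko{\l}owski, and Zych-Pawlewicz~\cite{PSZ} used such grids, at $\fO(\lg\lg n)$ scales and with equal blocks stored once, to represent matrices of bounded twin-width with $\fO(\lg\lg n)$ query time. Counts of occupied blocks also appear in recent work on binary search trees with pattern-avoiding inputs~\cite{CQW,DMWY}. Our two implementation tools, two-level directories~\cite{Jac,RRR} and tabulation~\cite{ADKF}, are classical.

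\paragraph{High-level description of our techniques.}
We cut the plot of $\tau$ into vertical and horizontal strips of width $b\approx\sqrt{\lg n}$ and store the pattern of each strip. This accounts for the leading term $2n\lg s_\pi$. The patterns determine $\tau$ once we know how the strips are glued together, and the gluing is described by a few numbers for each non-empty cell. There are only about $c_\pi n/b$ such cells, so we can afford $\fO(\lg b)$ bits for each.

All of these numbers are that short, except for the index of the horizontal strip of the cell. To shorten it, we use a second grid, of width $b^3$. This grid has so few non-empty cells that they can be listed in full, and a fine cell then only has to point into one of the lists.

An evenly spaced grid bounds only the \emph{average} number of non-empty cells in a strip. The average is all that matters for the space. For the query time, we observe that a strip has $b$ points and hence never has more than $b$ non-empty cells. Even in the worst case, then, its whole description has $\fO(b\lg b)=o(\lg n)$ bits and can be decoded by one table lookup. This is why no balancing is needed.

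\paragraph{Open questions.}
The question from~\cite{KO} of whether the factor two can be removed remains open. That paper also treats further queries, such as rectangle range counting, and gives a succinct structure for permutations of bounded treewidth. We do not reprove those results, and it would be interesting to know whether they admit a similar simplification.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Permutation pattern-avoidance.}
We identify a permutation $\tau$ of $[n]$ with the set of its \emph{points} $(i,\tau_i)$, where the first coordinate is horizontal. In a set of points with no repeated coordinate on either axis, the \emph{horizontal rank} of a point is the number of points to its left, and its \emph{vertical rank} is the number of points below it. The \emph{pattern} of the set is the permutation that maps the horizontal rank of each point to its vertical rank. An arbitrary point set \emph{avoids} $\pi$ if it has no subset without repeated coordinates whose pattern is $\pi$. Let $\Av_m(\pi)$ be the set of $\pi$-avoiding permutations of size~$m$.

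\begin{theorem}[Marcus and Tardos~\cite{MT}; Arratia~\cite{Arr}]\label{thm:counting}
Let $\pi$ be a permutation of size at least two.
\begin{enumerate}[(a)]
\item There is a constant $c_\pi\ge1$ such that, for all $m$, every $\pi$-avoiding subset of $[m]\times[m]$ has at most $c_\pi m$ points.
\item The limit $s_\pi=\lim_{m\to\infty}|\Av_m(\pi)|^{1/m}$ exists and is finite, and $1\le|\Av_m(\pi)|\le s_\pi^m$ for all $m$.
\end{enumerate}
\end{theorem}

\paragraph{Grids.}
For an integer $w\ge 1$, the \emph{$w$-grid} places the point $(i,\tau_i)$ in \emph{vertical strip} $x=\floor{i/w}$, in \emph{horizontal strip} $y=\floor{\tau_i/w}$, and in \emph{cell} $(x,y)$. There are $\ceil{n/w}$ strips in each direction, and all of them, except possibly the last in each direction, hold exactly $w$ points. We write $V_x$ for the pattern of vertical strip $x$, and $H_y$ for the pattern of horizontal strip $y$. Each non-empty cell $(x,y)$ has three \emph{parameters} (see Figure~\ref{fig:example}):
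\begin{itemize}
\item $k$, the number of points in the cell,
\item $\alpha$, the number of points of vertical strip $x$ that lie below the cell,
\item $\beta$, the number of points of horizontal strip $y$ that lie to the left of the cell.
\end{itemize}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.42]
\fill[black!8] (6,0) rectangle (9,9);
\fill[black!8] (0,6) rectangle (9,9);
\fill[black!22] (6,6) rectangle (9,9);
\draw[step=3] (0,0) grid (9,9);
\foreach \px/\py in {0/2,1/5,2/0,3/1,4/7,5/3,6/4,7/8,8/6}
  \fill (\px+0.5,\py+0.5) circle (0.18);
\draw (8.5,6.5) circle (0.38);
\node[below] at (7.5,0) {$V_2=(0,2,1)$};
\node[left] at (0,7.5) {$H_2=(1,2,0)$};
\end{tikzpicture}
\caption{The $3$-grid of $\tau=(2,5,0,1,7,3,4,8,6)$. The dark cell $(2,2)$ has $k=2$ and $\alpha=\beta=1$. The circled point has $i=8$, and $u=1$ point of its cell lies to its left. Lemma~\ref{lem:grid}(c) gives $\tau_8=3\cdot2+H_2(1+1)=6$.}\label{fig:example}
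\end{figure}

\paragraph{Data structuring tools.}
From now on we set $b=\ceil{\sqrt{\lg n}}$, so that $\lg n\le b^2$ and $b\lg b=o(\lg n)$. We assume that $n$ exceeds a suitable absolute constant; otherwise we store $\tau$ and $\tau^{-1}$ explicitly. All arrays are packed, and any $\fO(\lg n)$ consecutive bits can be read or written in $\fO(1)$ time using shifts and masks.

A permutation of size at most $b$ is written as its size followed by its entries. This takes $\fO(b\lg b)$ bits, so it fits in a word, and any entry can be extracted in $\fO(1)$ time. A table indexed by all strings of $\fO(b\lg b)$ bits has only $2^{\fO(b\lg b)}=n^{o(1)}$ entries. To store lists of unequal lengths, we use a standard two-level directory.

\begin{lemma}\label{lem:strings}
Suppose that $N\le n$ bitstrings, each of length at most $b^5$, are stored one after another. With $\fO(N\lg b+\lg n)$ extra bits, computable in $\fO(N)$ time from the lengths, we can find the start and the length of any string in $\fO(1)$ time.
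\end{lemma}

\begin{proof}
Form groups of $b^2$ consecutive strings. For each group, store its starting position. This takes $\ceil{N/b^2}\cdot\fO(\lg n)=\fO(N+\lg n)$ bits. For each string, store its length and its offset from the start of its group. Both are at most $b^7$, so they take $\fO(\lg b)$ bits.
\end{proof}

\paragraph{Main structural lemma.}
The next lemma collects everything we need to know about grids. Its short proof is in \S\,\ref{sec:proof}.

\begin{lemma}[Grid Lemma]\label{lem:grid}
Let $\tau$ be a $\pi$-avoiding permutation of size $n$, and consider its $w$-grid.
\begin{enumerate}[(a)]
\item At most $c_\pi\ceil{n/w}$ cells are non-empty.
\item At most $s_\pi^w+2$ distinct permutations occur among all the patterns $V_x$ and $H_y$.
\item Let $(i,\tau_i)$ lie in cell $(x,y)$ with parameters $k,\alpha,\beta$, and let $j=i\bmod w$. Then $(x,y)$ is the only non-empty cell of vertical strip $x$ whose parameters satisfy $\alpha\le V_x(j)<\alpha+k$, and
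\begin{equation}\label{eq:recover}
\tau_i=wy+H_y(\beta+u),\qquad\text{where}\quad u=\bigl|\{\,j'<j \;:\; \alpha\le V_x(j')<\alpha+k\,\}\bigr|.
\end{equation}
\end{enumerate}
\end{lemma}

\section{The data structure}\label{sec:ds}

We now prove Theorem~\ref{thm:main}. We call the $b$-grid \emph{fine} and the $b^3$-grid \emph{coarse}, and the symbols $V_x$ and $H_y$ refer to the fine grid. The fine cell $(x,y)$ lies within the coarse cell $(\floor{x/b^2},\floor{y/b^2})$. The data structure has four parts, besides $\fO(1)$ words that hold $n$, $b$, field widths and array addresses.

\paragraph{A. Strip patterns $V_x$, $H_y$.}
A \emph{dictionary} array holds each distinct pattern of a fine strip once, together with its inverse. It takes $n^{o(1)}$ bits. Two further arrays give, for each vertical and each horizontal fine strip, the dictionary index of its pattern. We can thus fetch $V_x$, $H_y$ and their inverses in $\fO(1)$ time.

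All indices have the same length, just enough to address the dictionary. This length is $\fO(\lg n)$, and by Lemma~\ref{lem:grid}(b) it is at most $\ceil{\lg(s_\pi^b+2)}\le b\lg s_\pi+3$. There are at most $2n/b+2$ indices, so this part takes
\[
\frac{2n}{b}\,(b\lg s_\pi+3)+\fO(\lg n)+n^{o(1)}=2n\lg s_\pi+\fO(n/b)\quad\text{bits}.
\]

\paragraph{B. Coarse lists $L_X$.}
For each coarse vertical strip $X$, the list $L_X$ holds, in increasing order, all $Y$ such that the coarse cell $(X,Y)$ is non-empty. Each entry is written in $b^2\ge\lg n$ bits. The strip has at most $b^3$ points, so $L_X$ has at most $b^3$ entries and at most $b^5$ bits. We store the lists using Lemma~\ref{lem:strings}, which lets us read any entry $L_X[t]$ in $\fO(1)$ time.

By Lemma~\ref{lem:grid}(a), the lists have at most $c_\pi\ceil{n/b^3}$ entries in total. With the directory, this part takes $\fO(c_\pi n/b)$ bits.

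\paragraph{C. Cell records $R_x$.}
Let $(x,y)$ be a non-empty fine cell. The coarse cell around it is also non-empty, so $\floor{y/b^2}$ occurs in the list $L_{\floor{x/b^2}}$, at some index $t$. With $z=y\bmod b^2$, we have
\begin{equation}\label{eq:row}
y=b^2\cdot L_{\floor{x/b^2}}[t]+z.
\end{equation}
The \emph{record} of the cell is the tuple $(k,\alpha,\beta,t,z)$. All five numbers are less than $b^3$, and we write each in $\ceil{3\lg b}$ bits. Let $R_x$ be the concatenation of the records of the non-empty cells of fine vertical strip $x$. The strip has at most $b$ points, so $R_x$ has at most $b$ records and $\fO(b\lg b)$ bits. We store the strings $R_x$ using Lemma~\ref{lem:strings}. Each fits in a word, and so can be fetched whole in $\fO(1)$ time.

By Lemma~\ref{lem:grid}(a), there are at most $c_\pi\ceil{n/b}$ records in total. With the directory, this part takes $\fO(c_\pi n\lg b/b)$ bits.

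\paragraph{D. Decoding table $T$.}
The table $T$ depends only on $b$. It is indexed by a permutation $V$ of size at most $b$, a string $R$ of $b$ records, and a number $j\in[b]$. Shorter strings are padded with all-zero records. The entry $T[V,R,j]$ is defined as follows:
\begin{quote}
Find the record $(k,\alpha,\beta,t,z)$ of $R$ with $\alpha\le V(j)<\alpha+k$. Let $u$ be the number of $j'<j$ with $\alpha\le V(j')<\alpha+k$. The entry is $(\beta+u,\,t,\,z)$.
\end{quote}
A padding record has $k=0$ and never matches. If the index is malformed, or there is no unique matching record, the entry is zero. The index has $\fO(b\lg b)$ bits and each entry is computable in time polynomial in $b$. Hence $T$ takes $n^{o(1)}$ bits and can be filled in $n^{o(1)}$ time.

\paragraph{Implementation of $\tau(i)$ and $\tau^{-1}(i)$ queries.}
Figure~\ref{fig:query} shows the whole $\tau(i)$ query. Each of its four lines takes $\fO(1)$ time, independently of $\pi$. By Lemma~\ref{lem:grid}(c), the table lookup selects the record of the cell that contains $(i,\tau_i)$, and returns $h=\beta+u$. The third line recovers the horizontal strip of this cell by~\eqref{eq:row}. The last line returns $\tau_i$ by~\eqref{eq:recover}.

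\begin{figure}
\textbf{Input:} $i$\\
\textbf{Output:} $\tau(i)$
\begin{algorithmic}[1]
\State $x\gets\floor{i/b}$, \ $j\gets i\bmod b$ \Comment{Vertical strip and offset}
\State $(h,t,z)\gets T[V_x,R_x,j]$ \Comment{Parts A, C, D}
\State $y\gets b^2\cdot L_{\floor{x/b^2}}[t]+z$ \Comment{Part B}
\State \textbf{return} $b\cdot y+H_y(h)$ \Comment{Part A}
\end{algorithmic}
\caption{The query algorithm.}\label{fig:query}
\end{figure}

For $\tau^{-1}(i)$ we run the same algorithm on the permutation $\tau^{-1}$, whose plot is the reflection of that of $\tau$ in the diagonal. Its vertical strip $x$ has pattern $H_x^{-1}$ and its horizontal strip $y$ has pattern $V_y^{-1}$, and both are already available from part~A. The table $T$ is shared as well. Only parts B and C need a second copy, built for $\tau^{-1}$. Reflection preserves the number of non-empty cells, so the same space bounds hold for this copy.

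Altogether, the data structure takes $2n\lg s_\pi+\fO(c_\pi n\lg b/b)$ bits, which is the bound stated in Theorem~\ref{thm:main}.

\paragraph{Building the data structure.}
We compute the array $\tau^{-1}$ in one pass, after which we can scan the points either from left to right or from bottom to top. The construction has three steps.
\begin{enumerate}
\item Scanning from left to right, append each point to a list for its fine horizontal strip. Scanning from bottom to top, append each point to a list for its fine vertical strip. The positions of a point in these two lists are its horizontal rank in its horizontal strip and its vertical rank in its vertical strip. This gives all patterns $H_y$ and $V_x$ and their inverses. To number the distinct patterns, use each pattern as an index into a temporary array of size $n^{o(1)}$. This completes part~A.
\item Scanning from bottom to top, append $\floor{\tau_i/b^3}$ to $L_{\floor{i/b^3}}$, unless it is already the last entry. In both cases, note the index $t$ of this entry with the point $(i,\tau_i)$. This gives the lists of part~B.
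\item In the list that step~1 made for a vertical strip, the non-empty cells are the maximal runs of points with the same $y=\floor{\tau_i/b}$. The length of a run is $k$, its starting index is $\alpha$, and the least horizontal rank of its points in strip $y$ is $\beta$. The index $t$ was noted in step~2, and $z=y\bmod b^2$. This gives the records of part~C.
\end{enumerate}
We repeat steps 2 and 3 for $\tau^{-1}$, pack the at most $\fO(n)$ list entries and records, add their directories, and fill in $T$. Each step spends $\fO(1)$ time per point, apart from $n^{o(1)}$ time for $T$ and the temporary array. The total time is $\fO(n)$. No step refers to $\pi$, $c_\pi$ or $s_\pi$, which enter only the analysis of the space. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of the structural lemma}\label{sec:proof}

It remains to prove the three parts of Lemma~\ref{lem:grid}.

\paragraph{Part (a).}
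The non-empty cells form a subset of $[m]\times[m]$, where $m=\ceil{n/w}$. Suppose that some of them, with no repeated coordinate, form the pattern $\pi$. Pick one point of $\tau$ from each. These points lie in distinct vertical and distinct horizontal strips, so on both axes they are ordered as their cells are. They therefore form $\pi$ in $\tau$, a contradiction. So the set of non-empty cells avoids $\pi$, and Theorem~\ref{thm:counting}(a) applies.

\paragraph{Part (b).}
Every strip is a subset of $\tau$, so its pattern avoids $\pi$. All but at most two strips have exactly $w$ points, and their patterns belong to $\Av_w(\pi)$. The bound follows from Theorem~\ref{thm:counting}(b).

\paragraph{Part (c).}
In vertical strip $x$, the point at position $wx+j'$ has horizontal rank $j'$ and thus vertical rank $V_x(j')$. The points of a cell with parameters $k,\alpha,\beta$ are those with vertical ranks $\alpha,\dots,\alpha+k-1$. Hence the point at position $wx+j'$ belongs to this cell if and only if $\alpha\le V_x(j')<\alpha+k$. Taking $j'=j$ proves the first claim. Taking all $j'<j$ shows that $u$ counts the points of cell $(x,y)$ to the left of $(i,\tau_i)$.

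In horizontal strip $y$, the points to the left of $(i,\tau_i)$ are these $u$ points and the $\beta$ points to the left of the cell. So $(i,\tau_i)$ has horizontal rank $\beta+u$ in this strip. Its vertical rank there is $\tau_i-wy$, because the values in the strip are consecutive and start at $wy$. By the definition of a pattern, $H_y(\beta+u)=\tau_i-wy$, which is~\eqref{eq:recover}. \qed

\end{document}
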